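# The Super-Integrable Discretization of the N-Body Calogero Model: Explicit Form, Optimality and an Elliptic Counterpart

Claude

*Autonomous unpublished manuscript*

**abstract:** Explicit difference equations for the super-integrable discretization of the Calogero model, previously given for two particles, are obtained for any number $N$ of particles. One step requires one algebraic equation of degree $N$, and becomes rational after a canonical point transformation. In the particle coordinates this is optimal for $N\ge5$: no integrable algebraic discretization, even with modified constants of motion, can be evaluated by radicals and equations of lower degree. For the repulsive elliptic model we construct symplectic discretizations of any even order. They are defined on the whole real phase space and conserve the spectral invariants exactly.

**Pacs:** 02.30.Ik, 02.60.Jh, 02.70.Bf

## 1 Introduction

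A numerical integrator replaces a flow by a map, and its long-time behavior depends on how much of the structure of the flow survives. Symplectic integrators control the energy, but they generally destroy the other constants of motion. The loss is most visible in super-integrable systems, whose closed orbits cease to close.

Ujino, Vinet and Yoshida [1] found a discretization free from this defect for the Calogero model,

$$H=\frac12\sum_{i=1}^N(p_i^2+\omega^2x_i^2)+\sum_{i<j}\frac{a^2}{x_{ij}^2},\qquad x_{ij}:=x_i-x_j. \tag{1.1}$$

Here $a\ne0$ and $\omega$ are real, and $x_1<\dots<x_N$. Their scheme conserves all the $2N-1$ constants of motion [2]. Its discrete Lax equations contain a one-step matrix $S$, which they determined for $N=2$ only. They asked for explicit equations for general $N$, and for extensions to other members of the family, including the elliptic one.

The other known integrable discretization, that of Nijhoff and Pang [3], covers all $N$ and the elliptic potential. It is implicit, however, and for repulsive interactions it sends real data to complex data [4, 5].

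Three questions thus arise. What are the $N$-body equations? Could another integrable discretization be simpler? Does the repulsive elliptic model have a real one? This paper answers them.

Let $h$ be the time-step, let a tilde denote the value after one step, and put

$$c:=\frac{1-\omega^2h^2/4}{1+\omega^2h^2/4},\qquad s:=\frac{h}{1+\omega^2h^2/4}.$$

For $I\subset\{1,\dots,N\}$ define

$$F_I(z;u,v):=\sum_{m}\ \prod_{\{i,j\}\in m}\Bigl(-\frac{a^2v^2}{x_{ij}^2}\Bigr)\prod_{l\in I\text{ unpaired}}(z-ux_l-vp_l),$$

where $m$ runs over all sets of disjoint pairs in $I$, including the empty set. We write $F$ for $F_{\{1,\dots,N\}}$.

**Theorem 1.** *For every $N$, the discretization of ref. [1] is given by*

$$F(\tilde x_k;c,s)=0,\quad \tilde x_1<\dots<\tilde x_N,\qquad 
\tilde p_k=\frac{\omega^2s\,\partial_uF-c\,\partial_vF}{\partial_zF}(\tilde x_k;c,s), \tag{1.2}$$

*and its one-step matrix is*

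$$S_{jk}=\sum_{I\not\ni j}\Bigl(\prod_{i\in I}\frac{{\rm i}as}{x_{ji}}\Bigr)\frac{F_{(I\cup\{j\})^{\rm c}}}{\partial_zF}(\tilde x_k;c,s). \tag{1.3}$$

*The roots in eq. (1.2) are always real and simple. In the coordinates $q_k=\frac1k\sum_ix_i^k$, $k=1,\dots,N$, and their conjugate momenta, the map is birational and has no pole on the physical phase space.*

A finite group is said to *involve* a group $\Gamma$ if $\Gamma$ is a quotient of one of its subgroups. We write $\mathfrak S_N$ for the symmetric group.

**Theorem 2.** *Let $\Phi$ be an integrable algebraic scheme, in the particle variables $(x,p)$, for the model (1.1) or for the trigonometric, hyperbolic or elliptic Calogero–Moser model. Then the Galois group of $\Phi$ involves every simple group that $\mathfrak S_N$ involves. In particular:*

1. *for $N\ge2$, $\Phi$ is not rational;*
2. *for $N\ge3$, $\Phi$ cannot be expressed by square roots;*
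3. *for $N\ge5$, $\Phi$ cannot be expressed by radicals and roots of equations of degree less than $N$.*

The precise definitions are in section 4. They cover symplectic schemes with $N$ independent algebraic constants of motion in involution, and volume-preserving schemes with $2N-1$ independent ones. These constants may depend on $h$ and need not be those of the continuous model. Thus no scheme of this class extends the two-body square-root formula of ref. [1] to three bodies.

The elliptic model is

$$H=\frac12\sum_ip_i^2+a^2\sum_{i<j}\wp(x_{ij}),\qquad x_1<\dots<x_N<x_1+\pi, \tag{1.4}$$

where $\wp$ has the periods $\pi$ and ${\rm i}\beta$, $\beta>0$.

**Theorem 3.** *There is $h_0>0$, depending only on $N$, $a$ and $\beta$, with the following property. For $0<|h|<h_0$, the map $\Psi_h$ constructed in section 5 is a real-analytic symplectic diffeomorphism of the whole phase space of (1.4). It conserves all the spectral invariants of the Lax matrix, including $H$, and it is an integrator of order two. Compositions of such maps attain any even order.*

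Section 2 recalls the projection method, and section 3 derives Theorem 1 from it. Sections 4 and 5 prove Theorems 2 and 3. Section 6 contains a summary and a comparison with earlier work.

## 2 Projection Method

The material of this section is classical [6, 7, 1]. Let $E$ be the unit matrix, $e={}^{\rm t}[1,\dots,1]$ and $T=ee^\dagger$. The Hermitian matrices

$$D={\rm diag}(x_1,\dots,x_N),\qquad L_{ij}=p_i\delta_{ij}+(1-\delta_{ij})\frac{{\rm i}a}{x_{ij}}$$

satisfy $[D,L]={\rm i}a(T-E)$. The coordinates at time $t$ are the eigenvalues of $D\cos\omega t+\omega^{-1}L\sin\omega t$, or of $D+tL$ when $\omega=0$. At $t=\frac2\omega\arctan\frac{\omega h}2$, this matrix and its time derivative are

$$Q=cD+sL,\qquad P=cL-\omega^2sD.$$

Since $c^2+\omega^2s^2=1$, we have $[Q,P]={\rm i}a(T-E)$.

An eigenvector $v$ of $Q$ satisfies $v^\dagger[Q,P]v=0$, that is, $|e^\dagger v|=|v|$. No eigenvector is orthogonal to $e$, so the spectrum of $Q$ is simple.

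Normalize the eigenvectors by $e^\dagger v_k=1$ and order them by increasing eigenvalue. Then $S=[v_1\cdots v_N]$ is unitary and $Se=e$. The commutation relation fixes the off-diagonal part of $S^\dagger PS$, and its diagonal consists of the time derivatives of the eigenvalues. Hence

$$\tilde D=S^\dagger QS,\qquad \tilde L=S^\dagger PS. \tag{2.1}$$

With $L^\pm=L\pm{\rm i}\omega D$, these are the discrete Lax equations of ref. [1],

$$\bigl(1\mp\tfrac{\rm i}2\omega h\bigr)S\tilde L^\pm=\bigl(1\pm\tfrac{\rm i}2\omega h\bigr)L^\pm S.$$

The map is the exact flow over a fixed time. It is therefore symplectic and conserves every constant of motion.

## 3 Difference Equations of Motion

Give each directed edge $i\to j$ the weight $1/x_{ij}$, and each path or cycle the product of the weights of its edges. Inserting a new vertex $l$ into the edge $i\to j$ multiplies the weight by

$$\frac{x_{ij}}{x_{il}x_{lj}}=\frac1{x_{il}}-\frac1{x_{jl}}.$$

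Around a cycle these factors sum to zero. Hence the cycles on a given set of three or more vertices have total weight zero. Only fixed points and transpositions then contribute to a principal minor, and one obtains the known expansion [8]

$$\det(zE-uD-vL)_{I\times I}=F_I(z;u,v).$$

This gives the first of eqs. (1.2). If $\lambda_k(u,v)$ is the $k$-th eigenvalue of $uD+vL$, then $\tilde p_k=v_k^\dagger Pv_k$ is the value of $(c\,\partial_v-\omega^2s\,\partial_u)\lambda_k$ at $(c,s)$. Implicit differentiation gives the second.

Now consider a path starting at $j$. A new vertex $l$ can also be appended after the last vertex $i$, with the factor $1/x_{il}$. The sum over all its positions telescopes to $1/x_{jl}$. By induction, the paths from $j$ that visit exactly the further vertices $I$ have total weight $\prod_{i\in I}x_{ji}^{-1}$.

By the cofactor expansion, the $(j,l)$ element of the adjugate of $zE-Q$ is a sum over self-avoiding paths from $j$ to $l$. Each term is the product of the elements of $Q$ along the path, times the complementary principal minor of $zE-Q$. Summing over $l$, one finds

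$$\bigl({\rm adj}(zE-Q)\,e\bigr)_j=\sum_{I\not\ni j}\Bigl(\prod_{i\in I}\frac{{\rm i}as}{x_{ji}}\Bigr)F_{(I\cup\{j\})^{\rm c}}(z;c,s).$$

At $z=\tilde x_k$ the adjugate equals $\partial_zF\,v_kv_k^\dagger$, and $v_k^\dagger e=1$. This proves eq. (1.3).

We turn to the rational form. Let $\mu(z)=\sum_{k=1}^N\mu_kz^{k-1}$ be the polynomial with $\mu(x_i)=p_i$. Then $\sum p_i\,{\rm d}x_i=\sum\mu_k\,{\rm d}q_k$, so $(q,\mu)$ are global canonical coordinates.

Put $\chi(z)=\prod_i(z-x_i)$, whose coefficients are polynomials in $q$. On the polynomials of degree less than $N$, let $X$ be multiplication by $z$ modulo $\chi$, and define

$$\Lambda:=\mu(X)+{\rm i}a\Bigl(\frac{\rm d}{{\rm d}z}-\frac12\chi''(X)\chi'(X)^{-1}\Bigr).$$

In the monomial basis, $X$ and $\Lambda$ are rational in $(q,\mu)$, with the discriminant of $\chi$ as the only denominator.

In the basis $\chi(z)/(z-x_j)$, the operator $X$ has the matrix $D$. The operator ${\rm d}/{\rm d}z$ has the off-diagonal elements $1/x_{ij}$ and the diagonal elements $\chi''(x_j)/2\chi'(x_j)$ [9]. Thus $\Lambda$ has the matrix $L$.

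With $\hat Q=cX+s\Lambda$ and $\hat P=c\Lambda-\omega^2sX$, eq. (2.1) therefore gives

$$\tilde q_k=\frac1k{\rm Tr}\,\hat Q^k,\qquad \sum_{l=1}^N\bigl({\rm Tr}\,\hat Q^{k+l-2}\bigr)\tilde\mu_l={\rm Tr}\,\hat P\hat Q^{k-1},\qquad k=1,\dots,N. \tag{3.1}$$

The determinant of the linear system is $\prod_{i<j}\tilde x_{ij}^2>0$, and the inverse map is obtained by $h\to-h$. This completes the proof of Theorem 1. With eq. (3.1), roots are needed only when the individual coordinates are to be read off.

## 4 Optimality of the Discretization

Write $\zeta=(x,p)$ and let $V$ be the Hamiltonian vector field. For the model (1.1), put $K=\mathbb C(h,x,p)$. For the pair potentials $a^2/\sin^2x$, $a^2/\sinh^2x$ and $a^2\wp(x)$, replace the generators $x_i$ by ${\rm e}^{{\rm i}x_i}$, by ${\rm e}^{x_i}$ and by $\wp(x_i),\wp'(x_i)$, respectively. The words "rational" and "algebraic" refer to the field $K$.

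A *scheme* is a map

$$\Phi_h(\zeta)=\zeta+hV(\zeta)+O(h^2),$$

holomorphic in $(h,\zeta)$ near one point $(0,\zeta_0)$. It acts on germs by $(\sigma g)(h,\zeta)=g(h,\Phi_h(\zeta))$. It is *algebraic* if all the elements of $\sigma K$ are algebraic. The fields

$$K_n:=K\cdot\sigma^nK$$

are then finite extensions of $K$. The *Galois group of the scheme* is that of the normal closure of $K_1/K$.

The scheme is *integrable* if, for some $r$, it preserves functions $J_1,\dots,J_{2N-r}$ and vector fields $W_1,\dots,W_r$ on the phase space such that:

- they are algebraic, may depend on $h$, and are holomorphic at $(0,\zeta_0)$;
- the ${\rm d}_\zeta J_j$ are independent at that point, and so are the $W_i$;
- $W_iJ_j=0$ and $[W_i,W_j]=0$.

This is integrability in the sense of Bogoyavlenskij [10]. For a Liouville integrable scheme, take $r=N$ and the Hamiltonian fields of the $J_j$. For a volume-preserving scheme with $2N-1$ constants of motion, take $r=1$ and define $W_1$ by $\iota_{W_1}{\rm vol}={\rm d}J_1\wedge\dots\wedge{\rm d}J_{2N-1}$. The scheme (1.2) is of the latter kind.

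The proof of Theorem 2 compares $\Phi_{\tau/n}^n$ with the flow in complex time. The flow has the monodromy group $\mathfrak S_N$. Integrability bounds the number of branches of the iterates, and this bound allows us to let $n\to\infty$.

### Monodromy of the flow

**Lemma 1.** *For generic complex $(x,p)$, the eigenvalues of $D+tL$, as functions of $t\in\mathbb C$, have the monodromy group $\mathfrak S_N$.*

*Proof.* The discriminant of $\det(zE-D-tL)$ in $z$ has degree at most $N(N-1)$ in $t$. For $a=0$ it is $\prod_{i<j}(x_{ij}+t(p_i-p_j))^2$. Choose real data for which it has $N(N-1)/2$ distinct double roots.

For small real $a\ne0$ there is no real root, by section 2. Each double root therefore splits into two distinct conjugate roots. The scaling $(p,a,t)\to(\lambda p,\lambda a,t/\lambda)$ carries this example to any $a\neq0$. Hence the discriminant has $N(N-1)$ simple roots for generic data.

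For such data the projective curve $\det(zE-uD-vL)=0$ is smooth, and so it is irreducible. The monodromy group is thus transitive and generated by transpositions, so it is $\mathfrak S_N$. ∎

### Branches of the iterates

We use the following property of generalized Albanese varieties [11]. *Given finitely many closed rational one-forms on an irreducible complex variety, there is a rational map to a connected commutative algebraic group under which they are pull-backs of invariant forms.*

For convenience we recall the reason. On a smooth affine open set where the forms are regular, the Albanese map to a semi-abelian variety induces an isomorphism on $H^1$. It lifts to the universal vector extension, where every class is represented by an invariant form. The remaining exact forms are accounted for by additive factors.

**Lemma 2.** *For an integrable algebraic scheme there is a number $d$ such that $[K_n:K]\le d$ for all $n\geq 1$.*

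*Proof.* Let $\mathcal A$ be the field of algebraic meromorphic germs at $(0,\zeta_0)$, and $\Omega$ its algebraic closure. Let $\kappa\subset\Omega$ be the algebraic closure of $\mathbb C(h,J)$. As an abstract field, $\kappa$ is isomorphic to $\mathbb C$, so the property above applies over $\kappa$.

The elements of $\kappa\cap\mathcal A$ are locally functions of $(h,J)$, so $\sigma$ fixes them. The fields $\kappa$ and $\mathcal A$ are linearly disjoint over their intersection. Hence $\sigma$ extends to a $\kappa$-automorphism of $\Omega$.

The field $\Omega$ has transcendence degree $r$ over $\kappa$. The $W_i$ form a basis of its $\kappa$-derivations, and they commute with each other and with $\sigma$. The dual one-forms $\eta_i$ are therefore closed and $\sigma$-invariant. Choose a connected commutative group $\mathbf G$ over $\kappa$, a point $\alpha\in\mathbf G(\Omega)$ and invariant forms $\vartheta_i$ with $\alpha^*\vartheta_i=\eta_i$. Take $\dim\mathbf G$ minimal.

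The point $\delta=\sigma\alpha-\alpha$ satisfies $\delta^*\vartheta_i=\sigma\eta_i-\eta_i=0$. So the $\vartheta_i$ vanish on the Zariski closure $Y$ of $\delta$ over $\kappa$. They also vanish on the connected subgroup generated by $Y-Y$, because it is the image of a power of $Y$ under an alternating sum. They thus descend to the quotient by that subgroup. By minimality the subgroup is trivial, that is,

$$\sigma\alpha=\alpha+\delta,\qquad\delta\in\mathbf G(\kappa).$$

Let $\kappa_1$ be a finite extension of $\mathbb C(h,J)$ over which $\mathbf G$ and $\delta$ are defined. The finitely generated field $K'=\kappa_1(\alpha)$ satisfies $\sigma K'=K'$. Since the $\eta_i$ are independent, $\Omega$ is algebraic over $K'$. Thus $KK'$ is finite over both $K$ and $K'$, and

$$[K_n:K]\le[K'\sigma^nK:K']\,[KK':K]=[KK':K']\,[KK':K].\qquad∎$$

### Proof of Theorem 2

*Step 1: the iterates.* Let $\Gamma$ be a simple group involved in $\mathfrak S_N$. Call a finite group $\Gamma$-free if it does not involve $\Gamma$. Call a finite field extension $\Gamma$-free if the group of its normal closure is so.

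The $\Gamma$-free groups are closed under subgroups, quotients and extensions. The $\Gamma$-free field extensions are therefore closed under base change, towers and subextensions.

Suppose that $K_1/K$ is $\Gamma$-free. Each extension $\sigma^jK\,\sigma^{j+1}K/\sigma^jK$ is isomorphic to it. Hence every $K_n/K$ is $\Gamma$-free, and it has degree at most $d$ by Lemma 2. We shall derive a contradiction.

*Step 2: an interpolating flow.* Choose local holomorphic coordinates $(h,J,\varphi)$ with $W_i=\partial/\partial\varphi_i$. Since $\Phi_h$ preserves $J$ and $W$, and $\Phi_0$ is the identity, it has the form $\varphi\mapsto\varphi+h\nu(h,J)$. It is thus the time-$h$ map of

$$V_h=\sum_i\nu_i(h,J)W_i,\qquad V_0=V.$$

This field does not depend on the choice of $\varphi$. We denote its flow by $\phi^h_t$.

The algebraic functions that describe $\Phi$, $J$ and $W$ define a finite branched covering of the $(h,\zeta)$-space, which we normalize. Our germs select a component of the divisor $h=0$ on it. At a generic point of this component the covering is unramified, the functions are regular, and the independence conditions hold.

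There is therefore an entire function $b(x,p)\not\equiv0$, polynomial in $p$ and vanishing at collisions, with the following property. The germs $\Phi$, $J$, $W$, and hence $V_h$, continue along every path in the connected set $\{h=0,\ b\ne0\}$. Since $\Phi_0$ is the identity, this continuation commutes with iteration and leaves each $K_n/K$ unchanged up to isomorphism. We may thus move $\zeta_0$ to any point where $b\ne0$.

*Step 3: a loop in complex time.* Rescale $(x,p,t,h)$ to $(\varepsilon x,p/\varepsilon,\varepsilon^2t,\varepsilon^2h)$. As $\varepsilon\to0$, the equations of motion of each of our models tend to those of (1.1) with $\omega=0$. A suitable power of $\varepsilon$ times $b$ tends to a polynomial $b_0\not\equiv0$. Both limits are locally uniform away from collisions.

Take a generic solution $Z(t)$ of the limiting model. Its coordinates are the eigenvalues in Lemma 1. Let $\Sigma$ be the finite set of times at which some branch of $Z$ has a collision or satisfies $b_0=0$. By genericity $0\notin\Sigma$, and the initial momenta are distinct. Choose a small $\tau\ne0$ such that:

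- the disc $|t|\le2|\tau|$ avoids $\Sigma$;
- the momenta of $Z(\tau)$ are distinct;
- $\Sigma-\tau$ is disjoint from $\Sigma$.

The fundamental group $\mathcal F$ of $\mathbb C\setminus(\Sigma-\tau)$ is freely generated by loops $\gamma_j$ based at $0$. Each follows a path, encircles a small disc about one point of $\Sigma-\tau$, and returns along the same path. We choose the paths and the discs to avoid $\Sigma$. Then $Z(t)$ is regular on them, whereas $Z(\tau+t)$ has a surjective monodromy $\rho:\mathcal F\to\mathfrak S_N$.

Let $\mathcal R$ be the intersection of the kernels of the finitely many homomorphisms $\mathcal F\to\mathfrak S_d$ with $\Gamma$-free image. Then $\mathcal F/\mathcal R$ is $\Gamma$-free, so $\rho$ does not factor through it. Fix a word $w\in\mathcal R$ in the $\gamma_j$ with $\rho(w)\ne1$. This word depends on neither $\varepsilon$ nor $n$.

*Step 4: comparison.* Only finitely many compact paths and discs are involved, so solutions along them depend continuously on the data. Fix a sufficiently small $\varepsilon$, work in the rescaled variables, and move $\zeta_0$ to $Z(0)$. For all $(h,\tau',\zeta)$ near $(0,\tau,\zeta_0)$ we then have:

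(a) $\phi^h_t(\zeta)$ continues along the paths and over the discs, so it returns to its initial germ along each $\gamma_j$;

(b) $\phi^h_{\tau'+t}(\zeta)$ continues along $w$, and its momenta do not return to their initial values.

Take $n$ large and $h=\tau'/n$. By continuation from $h=0$,

$$\Phi_h^n\bigl(\phi_t^h(\zeta)\bigr)=\phi^h_{\tau'+t}(\zeta) \tag{4.1}$$

for small $t$. Choose $(\tau',\zeta)$ so that $(h,\zeta)$ lies outside the branch and polar locus of the algebraic map $\Phi^n$. The curve $t\mapsto(h,\phi_t^h(\zeta))$ meets that locus at isolated times, which we avoid by deforming the $\gamma_j$ slightly.

By (a), this curve sends each $\gamma_j$ to a closed loop. Continuation along these loops defines a homomorphism from $\mathcal F$ to the Galois group of $K_n/K$, which is a $\Gamma$-free subgroup of $\mathfrak S_d$. It sends $w$ to the identity. So the momenta on the left of eq. (4.1) return along $w$, which contradicts (b).

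This proves the main assertion. Statements 1 and 2 follow by taking $\Gamma$ cyclic of order $2$ and $3$. For statement 3, take the alternating group of degree $N$. It is simple and non-abelian, and its order exceeds $(N-1)!$. Any tower of radicals and of equations of degree less than $N$ is therefore $\Gamma$-free. ∎

### The role of the invariant volume

The constants of motion alone do not give Theorem 2. The least eigenvalue of $D+tL$ is

$$x_1+p_1t+ft^2+O(t^3),\qquad f=a^2\sum_{j>1}x_{1j}^{-3}\ne0.$$

Hence the equation

$$t^{-1}F\bigl(x_1+(p_1+fh)t;\,1,t\bigr)=0,$$

which has degree $N-1$, has a root $t=h+O(h^2)$. Use eq. (1.2) with $c=(1+\omega^2t^2)^{-1/2}$ and $s=ct$. The root $\tilde x_1=c\,(x_1+(p_1+fh)t)$ is already known, and the others solve an equation of degree $N-1$.

This scheme follows the exact orbit for a time that depends on the state. For $N=5$ it is expressed by radicals and conserves all nine constants of motion. By Theorem 2, it cannot preserve the volume.

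## 5 Discretization of the Elliptic Model

Let $\theta$ be the odd Jacobi theta function with nome ${\rm e}^{-\beta}$, and put

$$\xi=\frac{\theta'}{\theta},\qquad \phi(z,u)=\frac{\theta'(0)\theta(z+u)}{\theta(z)\theta(u)}=\frac1z+\xi(u)+O(z).$$

Krichever's Lax matrix [12] is

$$L(u)_{ij}=p_i\delta_{ij}+{\rm i}a(1-\delta_{ij})\phi(x_{ij},u).$$

Its spectral invariants are in involution for all values of $u$ [13], and ${\rm Tr}\,L(u)^2-2H$ does not depend on $(x,p)$.

We say that a meromorphic function $f$ has *type* $(k,u)$ if ${\rm e}^{-kz}f$ is $\pi$-periodic and acquires the factor ${\rm e}^{-2{\rm i}u}$ under $z\to z+{\rm i}\beta$. Types add under multiplication, and $f^*(z):=\overline{f(\bar z)}$ has type $(\bar k,\bar u)$. A nonzero function of any type has as many zeros as poles modulo periods. If $u$ is not a period, the Fourier expansion shows that an entire function of type $(k,u)$ vanishes.

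A *wave function* at $(x,p)$ is a nonzero function of type $(k,u)$, with $u$ not a period, which is regular away from the $x_i$ modulo periods and satisfies

$$\psi(z)=r_i\Bigl(\frac1{z-x_i}+\frac{{\rm i}p_i}a\Bigr)+O(z-x_i). \tag{5.1}$$

Equivalently,

$$\psi={\rm e}^{kz}\sum_jg_j\phi(z-x_j,u),\qquad L(u)g=-{\rm i}a\bigl(k+\xi(u)\bigr)g. \tag{5.2}$$

### A wave function on the whole phase space

The eigenvalue equation reads $(M(u)+T/u)g=0$, where

$$M(u)=kE+A+R(u),\qquad A_{ii}=-{\rm i}p_i/a,\qquad A_{ij}=\xi(x_{ij}),$$

$$R_{ii}=\xi(u)-1/u,\qquad R_{ij}=\phi(x_{ij},u)-1/u-\xi(x_{ij})\qquad(i\ne j).$$

Fix $0<u_*<\frac12\min(\pi,\beta)$. The singularities of $R$ at $u=0$ and at collisions are removable, and $R$ is periodic in $x$. Hence $\|R(u)\|\le C$ for $|u|\le u_*$, uniformly in real $x$.

Suppose $|{\rm Re}\,k|>k_*:=C+2N/u_*$. Since $A$ is anti-Hermitian, the Hermitian part of $M(u)$ is definite and $|e^\dagger M^{-1}e|<u_*/2$. By Rouché's theorem,

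$$u=-e^\dagger M(u)^{-1}e \tag{5.3}$$

has exactly one root $u=u(k;x,p)$ in $|u|<u_*$, and it is simple. Definiteness also gives ${\rm Re}\,u\ne0$. Thus $g=M^{-1}e$ defines a wave function $\psi$ at every real $(x,p)$. Up to a factor, it is the only one with this $k$ and $0<|u|<u_*$.

### The real Bäcklund map

By eq. (5.1), $\psi\psi^*$ has no residues. Comparing poles and types, one finds that it is the derivative of

$$G(z)=-{\rm e}^{(k+\bar k)z}\sum_j|g_j|^2\phi(z-x_j,u+\bar u). \tag{5.4}$$

On the real line $G'=|\psi|^2$, so $G$ increases from $-\infty$ to $+\infty$ between consecutive poles. This accounts for all its zeros, which are thus real and simple modulo periods. In particular, $\psi\ne0$ at each of them. If some $g_i$ vanishes, then $\psi(x_i)=0$, and so $G(x_i)\ne0$.

Put $\Pi(z)=\prod_j\theta(z-x_j)$. In every case $G\Pi$ has $N$ real simple zeros modulo $\pi$, and these are the new coordinates. By the type of $G$, they can be labelled uniquely so that

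$$\tilde x_1<\dots<\tilde x_N<\tilde x_1+\pi,\qquad\sum_j(x_j-\tilde x_j)=u+\bar u.$$

The new momenta are

$$\tilde p_j=\frac{U}{(G\Pi)'}(\tilde x_j),\qquad U:=\Pi\Bigl[\frac a{2{\rm i}}\bigl(\psi'\psi^*-\psi\psi^{*\prime}\bigr)+G\sum_ip_i\xi(z-x_i)\Bigr].$$

The double poles in the bracket cancel by eq. (5.1), so $U$ is regular on the real line. Hence $B_k:(x,p)\mapsto(\tilde x,\tilde p)$ is defined on the whole phase space and is real-analytic in $(k,x,p)$. When no $g_i$ vanishes, the equations reduce to

$$G(\tilde x_j)=0,\qquad\tilde p_j=a\,{\rm Im}\frac{\psi'}{\psi}(\tilde x_j). \tag{5.5}$$

This is the case when all the $p_i$ are equal and large, and hence on a dense open set. By analyticity, it suffices to verify the identities below there.

*Invertibility.* Since $G''/G'=\psi'/\psi+\psi^{*\prime}/\psi^*$, eq. (5.5) says that $\tilde\psi=\psi/G$ is a wave function at $(\tilde x,\tilde p)$. Its type is $(-\bar k,-\bar u)$. The corresponding primitive is $\tilde G=-1/G$, and $\tilde\psi/\tilde G=-\psi$. By uniqueness, $B_{-\bar k}=B_k^{-1}$ and

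$$u(-\bar k;\tilde x,\tilde p)=-\overline{u(k;x,p)}. \tag{5.6}$$

*Constants of motion.* Let $\psi_1$ be a wave function at $(x,p)$ of type $(l,v)$, with $v$ generic. The product $\psi_1\psi^*$ has no residues, so it has a primitive $G_1$ of the same type as itself. Put

$$\tilde\psi_1=\psi_1-\tilde\psi G_1.$$

Its poles at the $x_i$ cancel. The residue of $\tilde\psi$ at $\tilde x_j$ is $1/\psi^*(\tilde x_j)$, so near that point

$$\tilde\psi_1=-G_1(\tilde x_j)\tilde\psi+O(z-\tilde x_j).$$

Moreover $(G_1/G)'=\psi^*\tilde\psi_1/G$. If $\tilde\psi_1$ vanished identically, $\psi_1$ would be a multiple of $\psi$, which is impossible for generic $v$.

Hence $\tilde\psi_1$ is a wave function of type $(l,v)$ at $(\tilde x,\tilde p)$. By eq. (5.2), every eigenvalue of $L(v)$ is an eigenvalue of $\tilde L(v)$. The eigenvalues are generically simple, as one sees by taking widely separated momenta. So $B_k$ conserves the characteristic polynomial.

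The functions $u(l;x,p)$ are determined by that polynomial. They are therefore conserved and in involution.

*Symplecticity.* Write

$$\psi\propto{\rm e}^{kz}\prod_j\frac{\theta(z-w_j)}{\theta(z-x_j)},\qquad\tilde\psi\propto{\rm e}^{-\bar kz}\prod_j\frac{\theta(z-w_j)}{\theta(z-\tilde x_j)},\qquad\sum_j(x_j-w_j)=u.$$

We work on an open set where the multiplicities of the zeros are constant, so that the $w_j$ are real-analytic. Introduce

$$\mathcal L_k(x,w)=\sum_{i,j}\log\theta(x_i-w_j)-\sum_{i<j}\log\theta(x_{ij})+k\sum_j(x_j-w_j).$$

Equation (5.1) says that $\partial\mathcal L_k/\partial x_i={\rm i}p_i/a$, and similarly for $\mathcal L_{-\bar k}(\tilde x,w)$. The derivative of $\mathcal L_k(x,w)-\mathcal L_{-\bar k}(\tilde x,w)$ with respect to $w_j$ is $-G'(w_j)/G(w_j)=0$. Therefore

$$-{\rm i}a\,{\rm d}\bigl[\mathcal L_k(x,w)-\mathcal L_{-\bar k}(\tilde x,w)\bigr]=p\cdot{\rm d}x-\tilde p\cdot{\rm d}\tilde x+2a\,{\rm Im}(u\,{\rm d}k). \tag{5.7}$$

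For fixed $k$, this shows that $B_k$ is symplectic. Along a path $k(\lambda)$, it shows that $(\tilde x,\tilde p)$ evolves under the Hamiltonian $2a\,{\rm Im}(u\,{\rm d}k/{\rm d}\lambda)$.

### The continuous time limit

A set $H\le{\rm const}$ is compact modulo common translations of the coordinates. On it, the root of eq. (5.3) has a convergent expansion for large $|k|$,

$$u=-\frac Nk+\sum_{m\ge1}\frac{u_m}{k^{m+1}},\qquad u_2=|Ae|^2-N\,e^\dagger R'(0)e.$$

Equation (5.6) and the conservation of $u$ show that $u_m$ is real for even $m$.

Write $\xi_{ij}=\xi(x_{ij})$ and $\wp_{ij}=\wp(x_{ij})$. The expansion of $\phi$ in $u$ gives

$$e^\dagger R'(0)e=\sum_{i<j}(\xi_{ij}^2-\wp_{ij})+{\rm const}.$$

The addition formula $(\xi_{ij}+\xi_{jl}+\xi_{li})^2=\wp_{ij}+\wp_{jl}+\wp_{li}$ gives

$$|Ae|^2=\frac1{a^2}\sum_ip_i^2+N\sum_{i<j}(\xi_{ij}^2-\wp_{ij})+2\sum_{i<j}\wp_{ij}.$$

Thus $u_2=2H/a^2+{\rm const}$.

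The Hamiltonians arising from eq. (5.7) commute with each other. They also commute with $H$, so their flows are complete. Along a ray in the $k$-plane, $B_k$ is therefore a fixed map $B_\infty$ followed by the time-one flow of

$$\mathcal H_k=2a\,{\rm Im}\int_\infty^k\Bigl(u(l)+\frac Nl\Bigr){\rm d}l=-2a\,{\rm Im}\sum_{m\ge1}\frac{u_m}{mk^m},$$

where the series holds for large $|k|$.

As $k\to\infty$, one has $kg\to e$ and $u\to0$. After normalization, ${\rm e}^{-(k+\bar k)z}G\Pi$ then tends to $\Pi$, so $B_\infty$ fixes $x$. Being symplectic, it shifts $p$ by a function of $x$. Since it conserves $H$ for all $p$, the shift is zero. Hence $B_\infty$ is the identity.

We now define the discretization by

$$\Psi_h:=B_{-k}\circ B_k,\qquad k^2=\frac{4{\rm i}}{ah}. \tag{5.8}$$

The condition $|{\rm Re}\,k|>k_*$ becomes $|h|<h_0:=2/(|a|k_*^2)$.

In $\mathcal H_k+\mathcal H_{-k}$, the terms with odd $m$ cancel. Those with $m$ divisible by four vanish, because $u_m$ and $k^m$ are then real. The term $m=2$ is $hH$ up to a constant. So $\Psi_h$ is the time-$h$ flow of

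$$H+h^2H^{(2)}+h^4H^{(4)}+\cdots.$$

The series converges for small $|h|$ on each set $H\le{\rm const}$, and its coefficients are commuting constants of motion. Thus $\Psi_h$ is symmetric and of order two. Yoshida's compositions [14] raise its order to any even number. This proves Theorem 3. ∎

## 6 Summary and Concluding Remarks

We have given the $N$-body difference equations of the super-integrable discretization, both in the particle coordinates (1.2) and in rational form (3.1). For $N\ge5$, the equation of degree $N$ in the former cannot be avoided by changing the integrable scheme or by modifying its constants of motion. For the repulsive elliptic model, the map (5.8) conserves the spectral invariants, keeps the particles real and ordered, and has a time-step that can be varied at fixed coupling.

We close with remarks on earlier work. The map in Theorem 1 is that of ref. [1], and its explicit forms are assembled from classical ingredients [6–9]. The principal new results are Theorems 2 and 3.

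For the Nijhoff–Pang map, modified additional constants of motion were found in ref. [4], and their algebra was determined in ref. [15]. The rational relativistic case is treated in ref. [16]. These examples are the reason for allowing $h$-dependent constants in Theorem 2. The use of a word in loops follows the topological approach to the Abel–Ruffini theorem [17]. Lemma 2 is in the spirit of Veselov's link between integrability and slow growth [18], and of Bellon's use of addition laws [19].

The wave functions of section 5 are Krichever's [12], and $\psi_1\mapsto\tilde\psi_1$ is a binary Darboux transformation [20]. Up to a function of $w$, $\mathcal L_k$ generates the complex Bäcklund transformation of refs. [21, 3]. Differentiation with respect to its parameter is the idea of spectrality [22]. Real two-parameter Bäcklund maps are known for Gaudin models [23]. Hallnäs and Ruijsenaars [5] pointed out that the single Calogero–Moser transformation appears to admit no physical real form. Section 5 shows that a conjugate pair does admit one, globally, and that it yields integrators of any even order.

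Several questions remain. The elliptic map stays on the exact level sets of the spectral invariants, but we do not claim that it follows the exact orbits. It also requires solving the scalar equations (5.3) and (5.5). We have not treated the relativistic models. Nor have we decided whether schemes in radicals with $2N-1$ constants of motion, but without an invariant volume, exist for $N\ge6$.
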